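# Large-amplitude global solutions and a sharp degeneracy threshold for the Westervelt–Pennes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Westervelt–Pennes model of ultrasonic heating is locally well posed, in every dimension $d$, for all non-degenerate data in $L^\infty\times L^r\times C_0^\alpha$, $r>\max\{d,2\}$. The solution is global and decays exponentially if the pressure data are small in $L^1\times H^{-1}$ and an explicit quantity $\Lambda$ is less than $1$. Neither the pressure amplitude nor the temperature has to be small. The value $1$ is sharp: in three dimensions there are smooth data with $\Lambda>1$, arbitrarily small in these weak norms, whose solutions degenerate in finite time.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary. We study

$$
\begin{cases}
p_{tt}-q(\Theta)\Delta p-b(\Theta)\Delta p_t=k(\Theta)(p^2)_{tt},\\
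\Theta_t-\kappa\Delta\Theta+\nu(\Theta-\Theta_a)=\mu p_t^2,\\
p|_{\partial\Omega}=\Theta|_{\partial\Omega}=0,\qquad (p,p_t,\Theta)|_{t=0}=(p_0,p_1,\Theta_0).
\end{cases}\tag{1.1}
$$

Here $\kappa>0$, $\nu,\mu\ge0$ and $\Theta_a\in\mathbb R$. The functions $q,b,k\in C^2(\mathbb R)$ have locally Lipschitz second derivatives, and $q,b>0$. There are no growth conditions. The equation degenerates where $1-2k(\Theta)p=0$.

### Known results

Put $H^2_\diamond=H^2\cap H_0^1$ and $H^3_\diamond=\{u\in H^3: u=\Delta u=0\text{ on }\partial\Omega\}$. Nikolić and Said-Houari [1, Theorem 4.1] treated $d\le3$, constant $b$ and $k=\mathrm{const}/q$. For data in $H^3_\diamond\times H^2_\diamond\times H^2_\diamond$ with pressure energy below some $\delta(T)$, they obtained a unique solution on $[0,T]$ in the class $X_T$ given by

$$
\begin{gathered}
p\in L^\infty H^3_\diamond,\quad p_t\in L^\infty H^2_\diamond\cap L^2H^3_\diamond,\quad p_{tt}\in L^\infty L^2\cap L^2H^1_0,\quad p_{ttt}\in L^2H^{-1},\\
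\Theta\in C([0,T];H^2_\diamond),\quad \Theta_t\in C([0,T];L^2)\cap L^2H^1,\quad\Theta_{tt}\in L^2H^{-1}.
\end{gathered}
$$

The strongest later results that I know are the following.

- The same authors [2] proved global existence and exponential decay for small data.
- Wilke [3] allowed all $d$ and $b=b(\Theta)$. On $[0,T]$ he requires $(p_0,p_1)$ to be small in $W^{2,s}\times B^{2-2/a}_{s,a}$ with $s>d/2$. His global theorem, which generalizes [2], also requires $\Theta_0$ to be close to equilibrium.
- For the variant with Cattaneo's heat law, Benabbas and Said-Houari [4] proved global existence with smallness in lower-order norms only. These norms include $\|p_0\|_{H^2}+\|p_1\|_{H^1}$.
- For the isothermal equation, Boudjeriou and Winkler [5] replaced the second-order smallness conditions of [6, 7] by smallness of $\nabla p_0$ and $\nabla p_1$ in Lebesgue spaces with exponents above $2d$. They also constructed local solutions for large smooth non-degenerate data.

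Each of these global theorems requires a derivative of $p_0$, and through it $\|p_0\|_{L^\infty}$, to be small.

### Solutions

Fix exponents

$$
r>\max\{d,2\},\qquad 0<\alpha<1-d/r,\qquad \sigma>4/\alpha .
$$

We write $\|\cdot\|_s$ and $\|\cdot\|_{a,s}$ for the norms of $L^s(\Omega)$ and $L^aL^s=L^a(0,T;L^s(\Omega))$. The norm $\|\cdot\|_{\infty,\infty}$ is that of $L^\infty((0,T)\times\Omega)$. Set

$$
V_T=L^\sigma L^r\cap L^4L^{2r}.
$$

Let $C_0^\alpha$ and $\mathcal D$ consist of the functions in $C^\alpha(\overline\Omega)$ and $C^\infty(\overline\Omega)$, respectively, that vanish on $\partial\Omega$. Define

$$
\gamma=\frac qb,\qquad n=\frac{2k}b,\qquad m(\theta,p)=\frac{1-2k(\theta)p}{b(\theta)} .
$$

Along a solution we write $\gamma$ for $\gamma(\Theta)$, and likewise for $n$, $m$ and $m_\theta=\partial m/\partial\theta$. The pressure equation reads $mp_{tt}=\Delta p_t+\gamma\Delta p+np_t^2$, or equivalently

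$$
(mp_t)_t=\Delta p_t+\gamma\Delta p+m_\theta\Theta_tp_t .
$$

**Definition.** Let $u_0=m(\Theta_0,p_0)p_1$. A *solution* on $[0,T]$ is a pair $(p,\Theta)$ such that:

- $p$ is bounded, $p_t\in V_T$ and $p(0)=p_0$;
- $\Theta$ is the mild solution of the heat problem in (1.1);
- $\operatorname{ess\,inf}(1-2k(\Theta)p)>0$;
- for all $\varphi\in\mathcal D$ and almost every $t$,

$$
\int_\Omega (mp_t)(t)\varphi=\langle u_0,\varphi\rangle+\int_0^t\!\!\int_\Omega\big[p_t\Delta\varphi+p\,\Delta(\gamma\varphi)+m_\theta\Theta_tp_t\varphi\big].\tag{1.2}
$$

Lemma 2.2 shows that all terms are integrable. Every non-degenerate strong solution in $X_T$ is a solution in this sense.

### New results

**Theorem 1 (large rough data).** *Let $(p_0,p_1,\Theta_0)\in L^\infty\times L^r\times C^\alpha_0$ satisfy $\operatorname{ess\,inf}(1-2k(\Theta_0)p_0)>0$.*

*(a) Problem (1.1) has a unique maximal solution, defined on $[0,T_{\max})$ with $T_{\max}>0$. For $T<T_{\max}$, the triple $(p,p_t,\Theta)\in C([0,T];L^\infty)\times V_T\times C([0,T]\times\overline\Omega)$ is a locally Lipschitz function of the data.*

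*(b) If $d\le3$, $r<6$ and the data lie in $H^3_\diamond\times H^2_\diamond\times H^2_\diamond$, then $(p,\Theta)\in X_T$ for every $T<T_{\max}$, and (1.1) holds almost everywhere.*

Let $\bar\Theta$ solve the heat problem in (1.1) with zero right-hand side and $\bar\Theta(0)=\Theta_0$. Let $\Theta_*$ be the stationary solution of that problem. Define

$$
\bar p(t,x)=p_0(x)\exp\Big(-\int_0^t\gamma(\bar\Theta(s,x))\,ds\Big),\qquad
\Lambda=\sup_{t\ge0}\ \operatorname*{ess\,sup}_{\Omega}\ 2k(\bar\Theta)\,\bar p .
$$

Computing $\Lambda$ thus requires only the solution of a linear heat equation.

**Theorem 2 (global existence below the threshold).** *There is $\omega>0$ with the following property. For all $M,\varepsilon>0$ and $\eta\in(0,\frac12]$ there are $\delta,C>0$ such that, if*

$$
\|p_0\|_\infty+\|p_1\|_r+\|\Theta_0\|_{C^\alpha_0}\le M,\qquad \Lambda\le1-\eta,\qquad \|p_0\|_1+\|p_1\|_{H^{-1}}\le\delta,
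$$

*then $T_{\max}=\infty$. Moreover, for all $t\ge0$,*

$$
1-2k(\Theta)p\ge\eta/2,\qquad \|(p-\bar p)(t)\|_\infty+\|(\Theta-\bar\Theta)(t)\|_{C^\alpha}\le\varepsilon,
$$

$$
\|p(t)\|_\infty+\|p_t\|_{L^\sigma(t,t+1;L^r)}+\|\Theta(t)-\Theta_*\|_{C^\alpha}\le Ce^{-\omega t}.
$$

If $|k|\le k_1$, as in [1], then $\Lambda\le 2k_1\|p_0\|_\infty$. For example, Theorem 2 applies to any $\Theta_0\in C_0^\alpha$ together with $p_0=A\mathbf 1_E$ and $p_1=B\sin(Nx_1)$. Here $2k_1|A|<1$, $B$ is arbitrary, $|E|$ is small and $N$ is large.

By Theorem 1(b), the existence and uniqueness statement of [1] holds for all times under these weak smallness conditions, however large the Sobolev norms of the data are. With constant coefficients, Theorem 2 also weakens the smallness condition of [5] for the Westervelt equation.

**Theorem 3 (degeneration above the threshold).** *Let $d=3$, $r=4$ and $\Theta_0\in\Theta_*+C_c^\infty(\Omega)$. For all $M,\eta>0$ there is $\delta>0$ with the following property. Let $p_0\in C_c^\infty(\Omega)$ and $p_1=-\gamma(\Theta_0)p_0$ satisfy*

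$$
\|p_0\|_\infty+\|\nabla p_0\|_3\le M,\quad \|p_0\|_{H^1}\le\delta,\quad 2k(\Theta_0)p_0\le1-\eta,\quad \Lambda\ge1+\eta .
$$

*Then $T_{\max}<\infty$, the functions $p,p_t,\Theta$ remain bounded, and*

$$
\min_{\overline\Omega}\big(1-2k(\Theta(t))p(t)\big)\to0\qquad\text{as }t\uparrow T_{\max}.
$$

**Corollary 4 (critical amplitude).** *In the setting of Theorem 3 let $k>0$, $x_0\in\Omega$, and $\chi\in C_c^\infty(\mathbb R^3)$ with $0\le\chi\le1=\chi(0)$. Put*

$$
G=2k(\bar\Theta)e^{-\int_0^t\gamma(\bar\Theta)},\qquad A_c=\frac1{\sup_{t\ge0} G(t,x_0)},\qquad A_0=\frac1{G(0,x_0)}.
$$

*Take $p_0=A\chi(N(x-x_0))$ and $p_1=-\gamma(\Theta_0)p_0$, with $N$ large depending on $A$. The solution is global if $0<A<A_c$, and it degenerates in finite time if $A_c<A<A_0$. Whenever $k$ is non-constant, there are $\Theta_0$ for which $A_c<A_0$.*

I know of no earlier proof of finite-time degeneration for (1.1).

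**Scope.** We treat homogeneous Dirichlet conditions only, and our coefficients are smoother than the $C^2$ of [1] and the $C^1$ of [3]. Those papers allow abstract absorption terms. We treat the pointwise law $\mu p_t^2$ and, in Section 4, the two time-averaged laws listed in [1].

**Sources of ideas.** The variable $p_t+\gamma p$ is used in [5] for constant $\gamma$. The splitting into a parabolic and an ODE component follows the Andrews–Pego transformation in viscoelasticity [8]. Data that are bounded pointwise but small only in an integral norm are familiar from Hoff's work on compressible flow [9].

## 2. Linear estimates

Set

$$
\rho=\frac{\sigma}{\sigma-1},\qquad\rho_1=\frac\sigma{\sigma-2},\qquad\beta=\frac1{2\sigma}.
$$

Then $1<\rho<\rho_1<2$ and $1/\sigma<(1-d/r)/4$. In this section $T\le1$, and constants do not depend on $T$. The same statements hold for larger $T$ with constants depending on $T$.

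Let $D_s=W^{2,s}\cap W_0^{1,s}$, and let $P_t$ be the Dirichlet heat semigroup. For $0<t\le1$ and $1<s_1\le s_2\le\infty$ we have the standard bounds

$$
\|P_t\phi\|_{s_2}+t^{1/2}\|\nabla P_t\phi\|_{s_2}+t^{1/2}\|P_t\partial_i\phi\|_{s_2}\le Ct^{-\frac d2(\frac1{s_1}-\frac1{s_2})}\|\phi\|_{s_1}.\tag{2.1}
$$

The space $C_0^\alpha$ is the real interpolation space of order $(\alpha/2,\infty)$ for the Dirichlet Laplacian in $C(\overline\Omega)$ [10, Chapters 2–3]. Hence, for $\phi\in C_0^\alpha$,

$$
t^{-\alpha/2}\|P_t\phi-\phi\|_\infty+t^{(1-\alpha)/2}\|\nabla P_t\phi\|_\infty+t^{1-\alpha/2}\|\Delta P_t\phi\|_\infty\le C\|\phi\|_{C^\alpha}.\tag{2.2}
$$

Also $\|P_t\phi\|_{C^\alpha}\le Ce^{-ct}\|\phi\|_{C^\alpha}$ for all $t\geq0$.

**Lemma 2.1.** *Let $m_0\in L^\infty(\Omega)$ with $0<c_0\le m_0\le1/c_0$, and let $1<a<\infty$, $2\le s<\infty$. For $G\in L^aL^s$, the problem $m_0z_t-\Delta z=G$, $z(0)=0$, has a unique solution in $W^{1,a}L^s\cap L^aD_s$. It satisfies*

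$$
\|z_t\|_{a,s}+\|\Delta z\|_{a,s}\le C(c_0,a,s)\|G\|_{a,s}.
$$

*Proof.* The operator $m_0^{-1}\Delta$ is associated with the Dirichlet form $\int|\nabla z|^2$ on $H_0^1\subset L^2(m_0dx)$. It therefore generates a symmetric semigroup that is contractive on every $L^s(m_0dx)$. By elliptic regularity its domain in $L^s$, $s\geq2$, is $D_s$.

Lamberton's theorem [11] states that the generator of any such semigroup on a $\sigma$-finite measure space has maximal regularity in $L^sL^s$ for $1<s<\infty$. Maximal regularity does not depend on the time exponent [12].

To see that the constant is uniform, apply these results to the direct sum of an arbitrary sequence of such semigroups, acting on the disjoint union of the measure spaces. The constant for the sum bounds the constant for every summand. ∎

Let $\mathcal C=C^{\alpha/2}([0,T];L^\infty)$, normed by the supremum plus the Hölder seminorm. Define spaces $\mathcal P_T$ and $\mathcal H_T$ by the norms

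$$
\|p\|_{\mathcal P}=\|p\|_{\mathcal C}+\|p_t\|_V,
$$

$$
\|\theta\|_{\mathcal H}=\sup_t\|\theta\|_{C_0^\alpha}+\|\theta\|_{\mathcal C}+\|\nabla\theta\|_{2\rho,2r}+\|\Delta\theta\|_{\rho,r}+\|\theta_t\|_{L^{\rho_1}L^\infty+L^2L^r}.
$$

**Lemma 2.2.** *The solution of the Dirichlet problem $\theta_t-\kappa\Delta\theta+\nu\theta=G$, $\theta(0)=\phi\in C_0^\alpha$, satisfies*

$$
\|\theta\|_{\mathcal H}\le C(\|\phi\|_{C^\alpha}+\|G\|_{2,r}).
$$

*If $G=0$, then also $\|\nabla\theta\|_{2\rho,\infty}+\|\Delta\theta\|_{\rho,\infty}\le C\|\phi\|_{C^\alpha}$.*

*Proof.* For $G=0$ use (2.2), noting that $t^{-1+\alpha/2}\in L^{\rho_1}(0,1)$ and $t^{-(1-\alpha)/2}\in L^{2\rho}(0,1)$.

Now let $\phi=0$. Maximal regularity bounds $\theta_t$ and $\Delta\theta$ in $L^2L^r$. By (2.1) and interpolation,

$$
\|P_t\|_{L^r\to C^\alpha}\le Ct^{-\alpha/2-d/(2r)}\in L^2(0,1),\qquad \|\nabla P_t\|_{L^r\to L^{2r}}\le Ct^{-1/2-d/(4r)}\in L^{4/3}(0,1).
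$$

Young's inequality then bounds $\sup_t\|\theta\|_{C^\alpha}$ and $\|\nabla\theta\|_{4,2r}$. Finally, Duhamel's formula from time $s$, together with (2.1) and (2.2), gives

$$
\|\theta(t)-\theta(s)\|_\infty\le C(t-s)^{\alpha/2}\|\theta(s)\|_{C^\alpha}+C(t-s)^{(1-d/r)/2}\|G\|_{2,r}.\qquad∎
$$

Let $Z=(L^r,D_r)_{1-1/\sigma,\sigma}$. It embeds in $L^\infty$ because $2-2/\sigma>d/r$. Let $Y=\Delta Z$, where $\langle\Delta\zeta,\varphi\rangle=\int\zeta\Delta\varphi$ for $\varphi\in\mathcal D$. We use the equivalent norm

$$
\|u\|_Y=\|P_tu\|_{L^\sigma(0,1;L^r)},\qquad\text{where } P_t\Delta\zeta=\Delta P_t\zeta .
$$

The embedding $L^r\subset Y$ is compact, since $D_r\subset Z$ is compact. Finally, put

$$
\mathcal G=L^\rho L^r+L^{4/3}L^{2r/3}.
$$

The next lemma is the key estimate. It bounds the time integral of $v+g$ pointwise, although only an integral norm of $g$ is used.

**Lemma 2.3.** *Let $m_0$ be as in Lemma 2.1. Let $u_0\in Y$, $j,g\in V_T$, $F\in L^{2\rho}L^{2r}$ and $f\in\mathcal G$. There is a unique $v\in L^2L^2$ such that $u=m_0v+j$ satisfies*

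$$
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\!\!\int_\Omega\big[(v+g)\Delta\varphi-F\cdot\nabla\varphi+f\varphi\big]\tag{2.3}
$$

*for all $\varphi\in\mathcal D$ and almost every $t$. Moreover $u\in C([0,T];Y)$, and with $W(t)=\int_0^t(v+g)$,*

$$
\|v\|_V+\sup_t\|u\|_Y+\|W\|_{\mathcal C}\le C\big(\|u_0\|_Y+\|j\|_V+\|g\|_V+T^\beta(\|F\|_{2\rho,2r}+\|f\|_{\mathcal G})\big).\tag{2.4}
$$

*If $g$ and $p_0$ are bounded, then $p=p_0+\int_0^tv$ satisfies*

$$
\|p\|_{\mathcal P}+\sup_t\|u\|_Y\le C_0\big(\|p_0\|_\infty+\|u_0\|_Y+\|j\|_V+T^\beta(\|g\|_{\infty,\infty}+\|F\|_{2\rho,2r}+\|f\|_{\mathcal G})\big).\tag{2.5}
$$

*The constants depend on $m_0$ only through $c_0$.*

*Proof.* **Uniqueness.** For zero data, $\psi=\int_0^tv$ satisfies $\int m_0\psi_t\varphi=\int\psi\Delta\varphi$. Hence $\psi\in L^2D_2$ and $m_0\psi_t=\Delta\psi$. Multiplying by $\psi$ gives $\psi=0$.

**Removing $u_0$, $F$ and $f$.** Let

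$$
h=P_tu_0+h_1,\qquad h_1(t)=\int_0^tP_{t-s}(\nabla\cdot F+f)\,ds .
$$

Since $\|P_tu_0\|_r$ is non-increasing, it is at most $t^{-1/\sigma}\|u_0\|_Y$. By (2.1),

$$
\|P_tu_0\|_{2r}\le Ct^{-1/\sigma-d/(4r)}\|u_0\|_Y,\qquad\|P_tu_0\|_\infty\le Ct^{-1/\sigma-d/(2r)}\|u_0\|_Y .
$$

These powers of $t$ lie in $L^4(0,1)$ and $L^2(0,1)$, respectively.

For $h_1$ we use (2.1) and Young's inequality. The table gives each convolution kernel and the space on $(0,T)$ in which it is measured.

| Source | Bound in $C([0,T];L^r)$ | Bound in $L^4L^{2r}$ | Bound in $L^2L^\infty$ |
|---|---|---|---|
| $F\in L^{2\rho}L^{2r}$ | $t^{-1/2}\in L^{(2\rho)'}$ | $t^{-1/2}\in L^{4/3}$ | $t^{-1/2-d/(4r)}\in L^1$ |
| $f\in L^\rho L^r$ | $1\in L^\sigma$ | $t^{-d/(4r)}\in L^4$ | $t^{-d/(2r)}\in L^2$ |
| $f\in L^{4/3}L^{2r/3}$ | $t^{-d/(4r)}\in L^4$ | $t^{-d/(2r)}\in L^2$ | $t^{-3d/(4r)}\in L^{4/3}$ |

Each of the nine norms is at most $CT^\beta$. So the right side of (2.4) bounds $h$ in $V_T\cap L^2L^\infty\cap C([0,T];Y)$.

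**Construction.** Use Lemma 2.1 with $(a,s)=(\sigma,r)$ and $(4,2r)$ to solve

$$
m_0z_t-\Delta z=(1-m_0)h+m_0g-j,\qquad z(0)=0 .
$$

This bounds $z_t$ and $\Delta z$ in $V_T$. Put $v=z_t+h-g$. Then $u=h+\Delta z$. Adding $\langle\Delta z(t),\varphi\rangle=\int_0^t\int z_t\Delta\varphi$ to the weak equation for $h$ gives (2.3).

The trace theorem bounds $z$ in $C([0,T];Z)$, uniformly in $T$ because $z(0)=0$. Lemma 2.2 gives $\|z\|_{\mathcal C}\le C\|z_t-\Delta z\|_{2,r}$. Since $W=z+\int_0^th$ and $h\in L^2L^\infty$, estimate (2.4) follows.

Finally, (2.5) follows from $p=p_0+W-\int_0^tg$ and

$$
\|g\|_V+\Big\|\int_0^tg\Big\|_{\mathcal C}\le CT^\beta\|g\|_{\infty,\infty}.\qquad∎
$$

## 3. Local theory

From now on we allow any $u_0\in Y$ in the definition of a solution. The data are then

$$
U=(p_0,u_0,\Theta_0)\in\mathcal X=L^\infty\times Y\times C_0^\alpha .
$$

We also allow an extra source $S\in L^2L^r$ in the heat equation. It is needed only for time-averaged absorption, and is zero otherwise. Put

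$$
\mathcal K(M,\eta)=\{U:\|U\|_{\mathcal X}\le M,\ 1-2k(\Theta_0)p_0\ge\eta\},\qquad \ell(U)=\|p_0\|_{2r}+\|u_0\|_Y .
$$

Equation (1.2) is exactly (2.3) with $v=p_t$, $m_0=m(\Theta(0),p(0))$ and

$$
j=(m-m_0)p_t,\qquad g=\gamma p,\qquad F=-2p\nabla\gamma,\qquad f=p\Delta\gamma+m_\theta\Theta_tp_t.\tag{3.1}
$$

**Lemma 3.1.** *The map $(p,\Theta)\mapsto(j,g,F,f)$ vanishes when $p=0$. It is Lipschitz on every ball of $\mathcal P_T\times\mathcal H_T$, uniformly in $T\le1$, for the norm*

$$
T^{-\beta}\|j\|_V+\|g\|_{\infty,\infty}+\|F\|_{2\rho,2r}+\|f\|_{\mathcal G}.
$$

*Proof.* Since $m$ is $C^2$ and $\mathcal C$ is an algebra, $(p,\Theta)\mapsto m(\Theta,p)$ is Lipschitz from balls of $\mathcal C^2$ into $\mathcal C$. Every $\psi\in\mathcal C$ satisfies $\|\psi-\psi(0)\|_{\infty,\infty}\le T^{\alpha/2}\|\psi\|_{\mathcal C}$. This proves the claim for $j$. The claim for $g$ is clear.

From $\Delta\gamma(\Theta)=\gamma'(\Theta)\Delta\Theta+\gamma''(\Theta)|\nabla\Theta|^2$ we get, on balls,

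$$
\|\nabla(\gamma(\Theta)-\gamma(\tilde\Theta))\|_{2\rho,2r}+\|\Delta(\gamma(\Theta)-\gamma(\tilde\Theta))\|_{\rho,r}\le C\|\Theta-\tilde\Theta\|_{\mathcal H}.\tag{3.2}
$$

Hölder's inequality gives $L^{\rho_1}L^\infty\cdot L^\sigma L^r\subset L^\rho L^r$ and $L^2L^r\cdot L^4L^{2r}\subset L^{4/3}L^{2r/3}$. Hence

$$
\|\theta_tv\|_{\mathcal G}\le C\|\theta\|_{\mathcal H}\|v\|_V.\tag{3.3}
$$

The remaining factors $p$ and $m_\theta$ are Lipschitz in the supremum norm. This proves the claims for $F$ and $f$. ∎

For any solution, the terms (3.1) lie in the spaces required by Lemma 2.3, by Lemma 2.2, (3.2) and (3.3). So every solution has $p\in\mathcal P_T$ and $u=mp_t\in C([0,T];Y)$. Its state $U(t)=(p(t),u(t),\Theta(t))\in\mathcal X$ is therefore defined at every time, and solutions can be restarted and concatenated.

**Proposition 3.2.** *Given $M,\eta>0$, there are $\tau\in(0,1]$ and $C$ such that the following holds for all $U\in\mathcal K(M,\eta)$ and $\|S\|_{2,r}\le1$.*

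*(a) There is a solution on $[0,\tau]$ with $\|p\|_{\mathcal P}+\|\Theta\|_{\mathcal H}\le C$ and $1-2k(\Theta)p\ge\eta/2$.*

*(b) Any two such solutions satisfy*

$$
\|p-\tilde p\|_{\mathcal P}+\sup_t\|u-\tilde u\|_Y+\|\Theta-\tilde\Theta\|_{\mathcal H}\le C\big(\|U-\tilde U\|_{\mathcal X}+\|S-\tilde S\|_{2,r}\big).
$$

*(c) With $W=\int_0^t(p_t+\gamma p)$,*

$$
\|p_t\|_V+\sup_t\ell(U(t))+\|W\|_{\infty,\infty}\le C\big(\ell(U)+\|S\|_{2,r}\big).
$$

*Proof.* (a) The constant $C_0\geq1$ in (2.5) depends only on $M$ and $\eta$. Let

$$
\mathcal B=\{p\in\mathcal P_\tau:\ p(0)=p_0,\ \|p\|_{\mathcal P}\le C_0M+1\}.
$$

For $p\in\mathcal B$, let $\Theta[p]$ solve the heat problem with source $\mu p_t^2+S$. Apply Lemma 2.2 to $\Theta[p]-\Theta_*$ and use $\|v\tilde v\|_{2,r}\le\|v\|_V\|\tilde v\|_V$. This shows that $p\mapsto\Theta[p]$ is bounded and Lipschitz from $\mathcal B$ into $\mathcal H_\tau$.

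Form the terms (3.1), let $v$ be given by Lemma 2.3, and set $\Phi(p)=p_0+\int_0^tv$. By (2.5) and Lemma 3.1,

$$
\|\Phi(p)\|_{\mathcal P}\le C_0M+C\tau^\beta,\qquad\|\Phi(p)-\Phi(\tilde p)\|_{\mathcal P}\le C\tau^\beta\|p-\tilde p\|_{\mathcal P}.
$$

For small $\tau$, the map $\Phi$ is a contraction of $\mathcal B$. Its fixed point satisfies $1-2k(\Theta)p\ge\eta-C\tau^{\alpha/2}\ge\eta/2$.

(b) Write

$$
u-\tilde u=m_0(p-\tilde p)_t+\big[j-\tilde j+(m_0-\tilde m_0)\tilde p_t\big].
$$

Apply (2.5) and Lemmas 2.2 and 3.1. Then absorb the term $C\tau^\beta\|p-\tilde p\|_{\mathcal P}$.

(c) Let $y=\|p_t\|_V$ and $D=\|p_0\|_{2r}+y+\|S\|_{2,r}$. By (a), $y\le C$. Therefore

$$
\|p\|_{\infty,2r}\le D,\qquad\|\Theta-\bar\Theta\|_{\mathcal H}\le C(y^2+\|S\|_{2,r})\le CD .
$$

We have $\|j\|_V+\|g\|_V\le C\tau^\beta D$. By (3.2) and the last assertion of Lemma 2.2,

$$
\|p\Delta\gamma(\Theta)\|_{\rho,r}\le\|p\|_{\infty,r}\|\Delta\gamma(\bar\Theta)\|_{\rho,\infty}+\|p\|_{\infty,\infty}\|\Delta(\gamma(\Theta)-\gamma(\bar\Theta))\|_{\rho,r}\le CD .
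$$

The same splitting gives $\|F\|_{2\rho,2r}\le CD$, and (3.3) gives $\|m_\theta\Theta_tp_t\|_{\mathcal G}\le Cy$. Now (2.4) yields

$$
y+\sup_t\|u\|_Y+\|W\|_{\mathcal C}\le C\|u_0\|_Y+C\tau^\beta D .
$$

Decrease $\tau$ and absorb the term containing $y$. ∎

*Proof of Theorem 1(a).* Two solutions with the same data are fixed points of $\Phi$ in a common ball. By Lemma 3.1 they agree on a short interval. The set of $t$ such that they agree on $[0,t]$ is closed by continuity, and open by restarting. So solutions are unique.

Proposition 3.2(a) now gives a maximal solution, together with the criterion

$$
T_{\max}<\infty\ \Longrightarrow\ \text{for all } M,\eta>0,\quad U(t)\notin\mathcal K(M,\eta)\text{ for all $t$ near }T_{\max}.\tag{3.4}
$$

For $T<T_{\max}$, the trajectory on $[0,T]$ lies in some $\mathcal K(M,2\eta)$. Finitely many applications of Proposition 3.2(b) in $\mathcal K(M+1,\eta)$ give existence on $[0,T]$ and Lipschitz dependence for nearby data. ∎

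## 4. Comparison with the profile $(\bar p,\bar\Theta)$

**Proposition 4.1.** *Given $M,\eta,T>0$, there are $\delta_0,M_1,C$ with the following property. Suppose that $\|U\|_{\mathcal X}\le M$, $\Lambda\le1-\eta$ and*

$$
\ell_0:=\ell(U)+\|S\|_{L^2(0,T;L^r)}\le\delta_0 .
$$

*Then the solution exists on $[0,T]$, its state stays in $\mathcal K(M_1,\eta/2)$, and*

$$
\|p_t\|_{V_T}+\sup_{t\le T}\big(\ell(U(t))+\|p-\bar p\|_\infty+\|\Theta-\bar\Theta\|_{C^\alpha}\big)\le C\ell_0 .
$$

*Proof.* Choose $M_1\geq M$, depending only on $M$, with $\|\bar p(t)\|_\infty+\|\bar\Theta(t)\|_{C^\alpha}\le M_1-1$ for all $t$. Divide $[0,T]$ into finitely many intervals $[t_i,t_{i+1}]$ of length at most $\tau(M_1,\eta/2)$.

Suppose that $U(t_0),\dots,U(t_i)\in\mathcal K(M_1,\eta/2)$, which is true for $i=0$. Then the solution exists on $[0,t_{i+1}]$. Applying Proposition 3.2(c) successively on the subintervals gives

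$$
\|p_t\|_V+\sup_t\ell(U(t))+\|W\|_{\infty,\infty}\le C\ell_0\qquad\text{on }[0,t_{i+1}],
$$

with $C=C(M,\eta,T)$. For $\delta_0\le1$, Lemma 2.2 then gives $\|\Theta-\bar\Theta\|_{C^\alpha}\le C\ell_0$.

Since $p=p_0+W-\int_0^t\gamma(\Theta)p$ and $\bar p=p_0-\int_0^t\gamma(\bar\Theta)\bar p$, we have

$$
p-\bar p=W-\int_0^t\big[\gamma(\Theta)(p-\bar p)+(\gamma(\Theta)-\gamma(\bar\Theta))\bar p\big]\,ds .
$$

Gronwall's inequality gives $\|p-\bar p\|_\infty\le C\ell_0$. Because $1-2k(\bar\Theta)\bar p\ge\eta$, the state stays in $\mathcal K(M_1,\eta/2)$ on $[0,t_{i+1}]$ if $\delta_0$ is small. This closes the induction. ∎

**Lemma 4.2.** *For data as in Theorem 2, with $M$ fixed, $\ell(U)\to0$ uniformly as $\delta\to0$.*

*Proof.* By interpolation, $\|p_0\|_{2r}\le M^{1-1/(2r)}\delta^{1/(2r)}$.

Take any sequence of data with $\delta\to0$. Then $p_1\rightharpoonup0$ in $L^r$. Along a subsequence, $\Theta_0$ converges uniformly. So $m(\Theta_0,p_0)$ is bounded in $L^\infty$ and converges strongly in $L^{r'}$. Hence $u_0=m(\Theta_0,p_0)p_1\rightharpoonup0$ in $L^r$. By compactness, $u_0\to0$ in $Y$. ∎

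**Time-averaged absorption.** Replace $\mu p_t^2$ by $\mathcal L(p_t^2)$, where $\mathcal L$ is a bounded linear operator on $L^2(0,T;L^r)$. This includes both averaged laws of [1]. Under the hypotheses of Theorem 2, with $\delta$ depending also on $T$ and $\mathcal L$, there is a solution on $[0,T]$. It is unique among solutions whose heat source is small in $L^2L^r$.

To see this, solve with $\mu=0$ and source $S$. Proposition 4.1 and repeated use of Proposition 3.2(b) give

$$
\|p_t[S]\|_V\le C(\ell(U)+\|S\|_{2,r}),\qquad\|p_t[S]-p_t[\tilde S]\|_V\le C\|S-\tilde S\|_{2,r}.
$$

By Lemma 4.2, $S\mapsto\mathcal L(p_t[S]^2)$ is therefore a contraction of a small ball when $\delta$ is small.

## 5. Stability in the rough norm, and proof of Theorem 2

Let $b_*,q_*,\gamma_*$ be the coefficients evaluated at $\Theta_*$. They depend on $x$ in general. Put $m_*=1/b_*$.

**Lemma 5.1.** *There is an exponentially stable semigroup $L(t)$ on $L^\infty\times Y$ whose orbits $(\hat p,\hat u)$ are weak solutions of*

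$$
\hat u=m_*\hat p_t,\qquad\hat u_t=\Delta\hat p_t+\gamma_*\Delta\hat p
$$

*in the sense of (1.2). They satisfy $\hat p\in\mathcal P_1$.*

*Proof.* Define

$$
\Gamma p=\gamma_*p+Kp,\qquad Kp=\Delta^{-1}\big(p\Delta\gamma_*-2\nabla\cdot(p\nabla\gamma_*)\big).
$$

The operator $K$ maps $L^\infty$ boundedly into $W_0^{1,r}$, so it is compact on $L^\infty$. Moreover,

$$
\int\Gamma p\,\Delta\varphi=\int p\,\Delta(\gamma_*\varphi)\qquad(\varphi\in D_2).\tag{5.1}
$$

On $E_0=L^r\times L^\infty$, with domain $E_1=D_r\times L^\infty$, let

$$
\mathcal A(\zeta,y)=\big(b_*\Delta\zeta+\Gamma(\zeta+y),\,-\Gamma(\zeta+y)\big).
$$

For every $\epsilon>0$ we have $\|\zeta\|_\infty\le\epsilon\|\Delta\zeta\|_r+C_\epsilon\|\zeta\|_r$. So $\mathcal A$ is a perturbation of $\operatorname{diag}(b_*\Delta,0)$ with relative bound zero, and it generates an analytic semigroup.

Let $\operatorname{Re}\lambda\ge0$. The operator $\lambda-\mathcal A:E_1\to E_0$ is a compact perturbation of the isomorphism

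$$
(\zeta,y)\mapsto\big(-b_*\Delta\zeta-\Gamma y,\ (\lambda+\gamma_*)y\big).
$$

It is therefore invertible if it is injective. Let $(\zeta,y)$ lie in its kernel and put $p=\zeta+y$. Then

$$
\lambda p=b_*\Delta\zeta,\qquad\lambda\zeta=\lambda p+\Gamma p .
$$

Multiplying the second equation by $\Delta\varphi$ and using (5.1) gives

$$
\int p\,\Delta\big((\lambda+\gamma_*)\varphi\big)=\lambda^2\int m_*p\varphi\qquad(\varphi\in D_2).
$$

Multiplication by $\lambda+\gamma_*$ is an automorphism of $D_2$. Hence $p\in D_2$ and $(\lambda b_*+q_*)\Delta p=\lambda^2p$. Multiplying by the complex conjugate of $\Delta p$ gives

$$
\lambda^2\|\nabla p\|_2^2+\lambda\int b_*|\Delta p|^2+\int q_*|\Delta p|^2=0 .
$$

A quadratic with positive coefficients has no root with $\operatorname{Re}\lambda\ge0$. So $p=0$, and then $\zeta=y=0$.

The spectrum of the sectorial operator $\mathcal A$ thus lies in some half-plane $\operatorname{Re}\lambda\le-c<0$. Its semigroup is therefore exponentially stable on $E_0$ and on $E_1$, and hence on

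$$
(E_0,E_1)_{1-1/\sigma,\sigma}=Z\times L^\infty .
$$

Orbits starting in this space lie in $W^{1,\sigma}(0,1;E_0)\cap L^\sigma(0,1;E_1)$; see [10, Chapter 2].

Transfer the semigroup to $L^\infty\times Y$ by the isomorphism $(\zeta,y)\mapsto(\hat p,\hat u)=(\zeta+y,\Delta\zeta)$. Then $\hat p_t=b_*\hat u$ and $\zeta_t=\hat p_t+\Gamma\hat p$. Testing the last equation with $\Delta\varphi$ gives the weak formulation. Since $\hat p$ is bounded and $\hat p_t\in L^2L^2$, Lemma 2.3 gives $\hat p\in\mathcal P_1$. ∎

**Proposition 5.2.** *Let $U_*=(0,0,\Theta_*)$. There are $\delta_1,\omega,C>0$ such that, if $\|U-U_*\|_{\mathcal X}\le\delta_1$, then the solution is global, $1-2k(\Theta)p\ge\frac14$, and*

$$
\|U(t)-U_*\|_{\mathcal X}+\|p_t\|_{L^\sigma(t,t+1;L^r)}\le Ce^{-\omega t}\|U-U_*\|_{\mathcal X}.
$$

*Proof.* Let $\xi=U-U_*$ be small, so that $U\in\mathcal K(\|U_*\|_{\mathcal X}+1,\frac12)$. Comparing with the stationary solution in Proposition 3.2(b) gives, on $[0,\tau]$,

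$$
\|p\|_{\mathcal P}+\sup_t\|u\|_Y+\|\Theta-\Theta_*\|_{\mathcal H}\le C\|\xi\|.\tag{5.2}
$$

Let $(\hat p,\hat u)=L(t)(p_0,u_0)$ and $e=p-\hat p$. Then $e_t$ solves (2.3) with coefficient $m_*$, zero initial value, and

$$
\begin{aligned}
j&=(m-m_*)p_t,& F&=-2e\nabla\gamma_*-2p\nabla(\gamma-\gamma_*),\\
g&=\gamma_*e+(\gamma-\gamma_*)p,\qquad& f&=e\Delta\gamma_*+p\Delta(\gamma-\gamma_*)+m_\theta(\Theta-\Theta_*)_tp_t .
\end{aligned}
$$

By (2.5), (3.2), (3.3) and (5.2),

$$
\|e\|_{\mathcal P}+\sup_t\|u-\hat u\|_Y\le C\tau^\beta\|e\|_{\mathcal P}+C\|\xi\|^2 .
$$

Fix $\tau$ small enough to absorb the first term. Lemma 2.2 also gives $\|\Theta-\bar\Theta\|_{\mathcal H}\le C\|\xi\|^2$. Hence

$$
U(\tau)-U_*=R\xi+O(\|\xi\|^2)\quad\text{in }\mathcal X,\qquad R=\operatorname{diag}\big(L(\tau),\,e^{-\nu\tau}P_{\kappa\tau}\big).
$$

For some $\omega>0$ we have $\|R^i\|\le Ce^{-2\omega i\tau}$ for all $i\ge0$. In the equivalent norm $|\xi|=\sup_{i\geq0}e^{2\omega i\tau}\|R^i\xi\|$, this gives $|R\xi|\le e^{-2\omega\tau}|\xi|$. Thus $|U(\tau)-U_*|\le e^{-\omega\tau}|\xi|$ for small $\xi$.

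Iterate this estimate. Between the times $i\tau$, use (5.2) and Proposition 3.2(a). ∎

*Proof of Theorem 2.* The function $\bar\Theta$ is bounded in terms of $M$, so $\gamma(\bar\Theta)\ge c(M)>0$. Given $\varepsilon'\in(0,\delta_1/2]$, we can therefore choose $T=T(M,\varepsilon')$ with

$$
\|\bar p(t)\|_\infty+\|\bar\Theta(t)-\Theta_*\|_{C^\alpha}\le\varepsilon'\qquad(t\ge T).
$$

By Lemma 4.2 and Proposition 4.1, for small $\delta$ the solution exists on $[0,T]$. On this interval it satisfies $1-2k(\Theta)p\ge\eta/2$, $\|p_t\|_{V_T}\le 1$ and

$$
\|p-\bar p\|_\infty+\|u\|_Y+\|\Theta-\bar\Theta\|_{C^\alpha}\le\varepsilon' .
$$

In particular $\|U(T)-U_*\|_{\mathcal X}\le2\varepsilon'$. Proposition 5.2, applied from time $T$, gives global existence, exponential decay and $1-2k(\Theta)p\geq\frac14\geq\eta/2$ for $t\ge T$. It also gives $\|p-\bar p\|_\infty+\|\Theta-\bar\Theta\|_{C^\alpha}\le C\varepsilon'$ for $t\ge T$, with $C$ independent of $T$. It remains to take $\varepsilon'$ small in terms of $\varepsilon$. ∎

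## 6. Proof of Theorem 1(b)

Fix $T<T_{\max}$. Since $d\le3$ and $\max\{d,2\}<r<6$,

$$
H^3_\diamond\subset D_r,\qquad H^2_\diamond\subset(L^r,D_r)_{1/2,2}\subset L^\infty .
$$

**Step 1: a strong solution of a linear problem.** Take $m$, $\gamma$, $n$ and $p_t$ from the given solution, and consider

$$
m\hat p_{tt}-\Delta\hat p_t-\gamma\Delta\hat p=np_t^2\in L^2L^r,\qquad(\hat p,\hat p_t)(0)=(p_0,p_1).\tag{6.1}
$$

On an interval starting at $t_0$, write this for $\hat v=\hat p_t$ as

$$
m(t_0)\hat v_t-\Delta\hat v=(m(t_0)-m)\hat v_t+\gamma\Delta\Big(\hat p(t_0)+\int_{t_0}^t\hat v\Big)+np_t^2 .
$$

Subtract $P_{t-t_0}\hat v(t_0)$ and apply Lemma 2.1. Since $m\in C([0,T];L^\infty)$, the contraction principle works on intervals whose length is independent of $t_0$ and of the data. So for $s=r$ and for $s=2$, problem (6.1) has a unique solution in $H^2(0,T;L^s)\cap H^1(0,T;D_s)$. By the trace embedding above, $\hat p_t$ is bounded. In particular $\hat p\in\mathcal P_T$.

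**Step 2: identification.** Let $e=\hat p-p$. Since $m_t=m_\theta\Theta_t-np_t$, the function $e_t$ solves (2.3) with zero initial value and

$$
j=(m-m_0)e_t,\quad g=\gamma e,\quad F=-2e\nabla\gamma,\quad f=e\Delta\gamma+(m_\theta\Theta_t-np_t)e_t .
$$

On $[0,\tau]$, estimate (2.5) gives $\|e\|_{\mathcal P}\le C\tau^\beta\|e\|_{\mathcal P}$. So $e=0$ there if $\tau$ is small. Repeating the argument gives $p=\hat p$ on $[0,T]$.

It follows that $p_t^2\in H^1(0,T;L^2)$. Standard parabolic regularity [13, §7.1.3] then shows that $\Theta$ has the regularity required in $X_T$, with $\Theta_t\in L^2H^1_0$.

**Step 3: one more derivative.** Put $B=1/m$ and $H=Bnp_t^2$. We now know that $B,B\gamma\in L^\infty W^{1,r}$ and $H\in L^2H^1_0$. Write (6.1) as

$$
\hat p_{tt}=B\Delta\hat p_t+B\gamma\Delta\hat p+H .
$$

Take Galerkin approximations with Dirichlet eigenfunctions, and test with $\Delta^2\hat p_t$. This gives

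$$
\frac12\frac d{dt}\|\Delta\hat p_t\|_2^2+\int B|\nabla\Delta\hat p_t|^2=-\int\big[\Delta\hat p_t\nabla B+\nabla(B\gamma\Delta\hat p)+\nabla H\big]\cdot\nabla\Delta\hat p_t .
$$

Since $r>d$, we have $\|\phi\nabla B\|_2\le\epsilon\|\nabla\phi\|_2+C_\epsilon\|\phi\|_2$ for $\phi\in H_0^1$, and likewise with $B\gamma$ in place of $B$. So $I=\|\Delta\hat p_t\|_2^2+\|\nabla\Delta\hat p\|_2^2$ satisfies

$$
I'+c\|\nabla\Delta\hat p_t\|_2^2\le CI+C\|\nabla H\|_2^2 .
$$

Apply Gronwall's inequality and pass to the limit. By uniqueness in Step 1, $p\in L^\infty H^3_\diamond$ and $p_t\in L^\infty H^2_\diamond\cap L^2H^3_\diamond$. The equation then gives $p_{tt}\in L^\infty L^2\cap L^2H_0^1$.

Finally, differentiate the equation in time. We have $B_t,(B\gamma)_t,H_t\in L^\infty L^2$ and $L^2\cdot L^6\subset H^{-1}$, and $B$ is a multiplier on $H^{-1}$. Hence $p_{ttt}\in L^2H^{-1}$. ∎

## 7. Proofs of Theorem 3 and Corollary 4

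The constants in Proposition 4.1 depend on a positive lower bound for $m$. To prove degeneration we need estimates that do not.

*Proof of Theorem 3.* The function $\bar\Theta$ is smooth on $[0,\infty)\times\overline\Omega$, because $\Theta_0-\Theta_*\in C_c^\infty(\Omega)$. Choose $T=T(M,\Theta_0)$ such that $2|k(\bar\Theta)\bar p|\le1$ for $t\ge T$. Constants below may depend on $M,\eta,\Theta_0$, but not on $\delta$ or $\inf m$.

By Theorem 1(b), the solution lies in $X_{T'}$ for all $T'<T_{\max}$. Put

$$
v=p_t,\qquad w=v+\gamma p,\qquad\vartheta=\Theta-\bar\Theta,
$$

$$
J=\|w\|_{H^2}+\|\vartheta\|_{H^2}+\|\vartheta_t\|_2+\|p\|_2 .
$$

The function $J$ is continuous. Since $w(0)=\vartheta(0)=0$ and $\vartheta_t(0)=\mu p_1^2$, we have $J(0)\le C\delta$.

Suppose that $J\le\varepsilon_1\le1$ on $[0,t_1]\subset[0,T]\cap[0,T_{\max})$, where $\varepsilon_1$ will be fixed below. We show that $J\le C\delta$ on this interval.

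**Coefficient bounds.** Integrating the equations $p_t+\gamma p=w$ and $\nabla p_t+\gamma\nabla p=\nabla w-p\nabla\gamma$ in time bounds $\|p\|_\infty$ and $\|\nabla p\|_3$. Consequently

$$
\|p\|_\infty+\|\nabla p\|_3+\|v\|_\infty+\|m\|_\infty+\|\nabla\Theta\|_6+\|m_t\|_2+\|n_t\|_2\le C,\tag{7.1}
$$

with $C$ independent of $\varepsilon_1$.

**A weighted inequality.** The identity $1=b(\Theta)m+2k(\Theta)p$ gives

$$
\|\phi\|_2^2\le C\int m\phi^2+C\varepsilon_1\|\phi\|_4^2 .
$$

Combine this with $\|\phi\|_4^2\le\epsilon\|\nabla\phi\|_2^2+C_\epsilon\|\phi\|_2^2$. For each $\epsilon>0$, and $\varepsilon_1$ small in terms of $\epsilon$, we obtain

$$
\|\phi\|_4^2\le2\epsilon\|\nabla\phi\|_2^2+C_\epsilon'\int m\phi^2\qquad(\phi\in H^1_0).\tag{7.2}
$$

**Energy estimate.** Differentiate $mv_t=\Delta v+\gamma\Delta p+nv^2$ in time and test with $v_t$. This is justified by density, because $v_t\in L^2H_0^1\cap H^1H^{-1}$, $m\in L^\infty W^{1,4}$ and $m_t\in L^\infty L^2$. We get

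$$
\frac12\frac d{dt}\int mv_t^2+\|\nabla v_t\|_2^2=\int\big(2nv-\tfrac12m_t\big)v_t^2+\int n_tv^2v_t-\int\nabla v\cdot\nabla(\gamma v_t)-\int\nabla p\cdot\nabla(\gamma_tv_t).
$$

By (7.1), the first term on the right is at most $C\|v_t\|_4^2$. The next two are at most $C\|\nabla v\|_2\|\nabla v_t\|_2$.

In the last term write $\gamma_t=\gamma'(\Theta)(\bar\Theta_t+\vartheta_t)$. The embedding $H^1\subset L^6$ gives

$$
\|\nabla(\gamma'(\Theta)\bar\Theta_tv_t)\|_2\le C\|\nabla v_t\|_2,\qquad\|\nabla(\gamma'(\Theta)\vartheta_tv_t)\|_{3/2}\le C\|\nabla\vartheta_t\|_2\|\nabla v_t\|_2 .
$$

Since $\|\nabla p\|_3\le C$, the last term is at most $C(\|\nabla p\|_2+\|\nabla\vartheta_t\|_2)\|\nabla v_t\|_2$.

Now fix $\epsilon$ small in (7.2), and then fix $\varepsilon_1$. For some $C_1\geq1$ we obtain

$$
\frac d{dt}\int mv_t^2+\|\nabla v_t\|_2^2\le C\Big(\int mv_t^2+\|\nabla v\|_2^2+\|\nabla p\|_2^2\Big)+C_1\|\nabla\vartheta_t\|_2^2 .
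$$

Differentiating $\vartheta_t-\kappa\Delta\vartheta+\nu\vartheta=\mu v^2$ and testing with $\vartheta_t$ gives

$$
\frac d{dt}\|\vartheta_t\|_2^2+2\kappa\|\nabla\vartheta_t\|_2^2\le C\|\nabla v_t\|_2\|\vartheta_t\|_2 .
$$

By Young's inequality, the energy

$$
E=\int mv_t^2+\|\nabla v\|_2^2+\|\nabla p\|_2^2+\|\vartheta\|_2^2+\frac{C_1}\kappa\|\vartheta_t\|_2^2
$$

therefore satisfies $E'\le CE$.

To bound $E(0)$ we use the identity

$$
\Delta w=mv_t-nv^2+2\nabla\gamma\cdot\nabla p+p\Delta\gamma.\tag{7.3}
$$

At $t=0$ we have $w=0$ and $m\ge c\eta$, so $\int mv_t^2\le C\delta^2$ there. Hence $E(0)\le C\delta^2$, and $E\le C\delta^2$ on $[0,t_1]$.

**Closing the estimate.** The equation for $\vartheta$ gives $\|\vartheta\|_{H^2}\le C\delta$. Thus $\tilde\gamma=\gamma(\Theta)-\gamma(\bar\Theta)$ satisfies $\|\tilde\gamma\|_{H^2}\le C\delta$. By (7.3) and (7.1),

$$
\|\Delta w\|_2\le CE^{1/2}+C\|p\|_{H^1}+2\|\nabla\tilde\gamma\|_6\|\nabla p\|_3+\|p\|_\infty\|\Delta\tilde\gamma\|_2\le C\delta .
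$$

So $J\le C\delta$ on $[0,t_1]$. If $C\delta<\varepsilon_1$, continuity extends this bound, and (7.1), to all of $[0,T]\cap[0,T_{\max})$.

**Conclusion.** We have $(p-\bar p)_t+\gamma(p-\bar p)=w-\tilde\gamma\bar p$. Hence, on the same set,

$$
\|p-\bar p\|_\infty+\|\Theta-\bar\Theta\|_\infty\le C\delta .
$$

The supremum defining $\Lambda$ is attained in $[0,T]\times\overline\Omega$. If $T_{\max}>T$, then at that point $2k(\Theta)p\ge1+\eta-C\delta>1$ for small $\delta$. This contradicts non-degeneracy, so $T_{\max}\le T$.

By (7.1) and the bound on $J$, the functions $p,p_t,\Theta$ stay bounded and $U(t)$ stays bounded in $\mathcal X$. Criterion (3.4) now forces $\min(1-2k(\Theta)p)\to0$ as $t\uparrow T_{\max}$. ∎

*Proof of Corollary 4.* In three dimensions, $\|p_0\|_\infty$ and $\|\nabla p_0\|_3$ do not depend on $N$, while $\|p_0\|_{H^1}+\|p_1\|_{H^1}=O(N^{-1/2})$. The function $G$ is continuous and tends to zero uniformly as $t\to\infty$. Hence, as $N\to\infty$,

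$$
\Lambda\to A/A_c,\qquad\max_{\overline\Omega}2k(\Theta_0)p_0\to A/A_0 .
$$

Theorems 2 and 3 give the two alternatives.

For the last assertion, note that at $(0,x_0)$,

$$
\tfrac12\partial_tG=k'(\Theta_0)\big(\kappa\Delta\Theta_0-\nu(\Theta_0-\Theta_a)\big)-k(\Theta_0)\gamma(\Theta_0).
$$

Choose the value $\Theta_0(x_0)$ so that $k'(\Theta_0(x_0))\ne0$. Then choose $\Delta\Theta_0(x_0)$ so that this expression is positive. It follows that $A_c<A_0$. ∎
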